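\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DB}{\mathbb{D}\partial}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\title[Cylinders and dual boundary complexes]{Cylinders and dual boundary complexes of very generic character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
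T.~Su proved the weak geometric P=W conjecture for very generic $GL_n(\CC)$-character varieties: if such a variety has dimension $d$, its dual boundary complex has the homotopy type of $S^{d-1}$. We give a short elementary proof, for every rank, genus and number of punctures.

We show that the variety consists of an open torus and finitely many pieces of the form $Z\times\CC$, which Simpson's argument then removes. The factor $\CC$ is found by a counting argument for free triangular group actions. Neither motives nor cancellation theorems are needed, and no earlier cell decomposition is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Remove $k\geq1$ points from a compact Riemann surface of genus $g$, and prescribe at each of them a semisimple conjugacy class of $G=GL_n(\CC)$. For generic classes, the local systems with these monodromies form a smooth affine variety $\cM$, the character variety. Nonabelian Hodge theory identifies it topologically with a moduli space of parabolic Higgs bundles. The geometric P=W conjecture of L.~Katzarkov, A.~Noll, P.~Pandit and C.~Simpson compares the two spaces at infinity. It matches the sphere of directions in the Hitchin base with the dual boundary complex $\DB\cM$, and so contains the following prediction.

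\begin{conjecture}[\cite{KNPS15,Sim16}, weak geometric P=W]\label{conj}
If $\cM$ is nonempty of dimension $d$, then $\DB\cM$ has the homotopy type of $S^{d-1}$.
\end{conjecture}

For results in rank two see \cite{Kom15,Sim16,FF26}, and for closed curves of genus one see \cite{MMS22}. Simpson's proof for $SL_2$ on a punctured sphere \cite{Sim16} rests on the fact that deleting a smooth closed \emph{cylinder} $Z\times\CC$ does not change the homotopy type of the dual boundary complex.

In higher rank, call $\cM$ \emph{very generic} if in addition one class has distinct eigenvalues. In that case A.~Mellit \cite{Mel25} decomposed a vector bundle over $\cM$ into products of tori and affine spaces; see \cite{dA25} for other groups. Simpson's argument does not apply directly, because the dual boundary complex of a vector bundle of positive rank is contractible whatever the base. T.~Su \cite{Su23} carried the decomposition down to $\cM$ by a diagram calculus of matrices, and proved Conjecture \ref{conj} for very generic $\cM$. His cells are known to be products only after multiplication by an affine space. To remove them he relies on a second paper \cite{Su24}, which uses motivic weight complexes, a Lefschetz theorem for fundamental groups, and cancellation theorems in dimension at most two.

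Recently P.~Huang and T.~Su \cite[Thm.~A, Cor.~11.3]{HS26} obtained a much more general result, which covers all generic classes and includes the comparison with the Hitchin map. Their proof is long. It uses nonabelian Hodge theory, periods of Hitchin fibers, and the log Calabi--Yau compactifications of \cite{Su26}.

\subsection*{Results}

We give a direct proof of Su's main theorem \cite[Thm.~0.4]{Su23}.

\begin{theorem}[Theorem \ref{thm:sphere}]\label{thm:A}
Conjecture \ref{conj} holds for every very generic character variety.
\end{theorem}

It follows from a decomposition to which Simpson's argument applies as it stands.

\begin{theorem}[Theorem \ref{thm:decomposition}]\label{thm:B}
A nonempty very generic $\cM$ contains an open torus $(\Cx)^d$ whose complement is stratified by cylinders.
\end{theorem}

Following Mellit and Su, we present $\cM$ as a quotient by the Borel subgroup $B$. The proof of Theorem \ref{thm:B} then has two steps.
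\begin{enumerate}
\item We regard the monodromy matrices as side pairings of a polygon of flags. Once the polygon is fixed, the matrices can be chosen independently of one another. This gives cells $(\Cx)^a\times\CC^b$ on which $B$ acts triangularly (Proposition \ref{prop:cells}).
\item The quotient of such a cell by a free action is a torus or is stratified by cylinders (Proposition \ref{prop:quotient}). Indeed, use the group to set the coordinates to zero in order, whenever this is possible. The last coordinate for which it is impossible turns out to be unconstrained.
\end{enumerate}
Step (2) takes the place of \cite{Su24}. It asks for no formula for the action, and this is why step (1) can do without the diagram calculus. A dimension count supplies the open torus, so we also need not determine which cells contribute to $\cM$.

The cells in (1) are a geometric version of those in \cite{Mel25,Su23}, and Lemma \ref{lem:polygon} is Deodhar's decomposition \cite{Deo85}. The jump sets and cross-sections in (2) are adapted from Puk\'anszky's parametrization of the orbits of a unipotent group; see \cite{Puk71} and \cite[\S3.1]{CG90}. The new point is that these cross-sections are cylinders, and that they can be used here.

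Besides textbook algebraic geometry, including resolution of singularities and the Bruhat decomposition, the proof quotes two results, both also used in \cite{Su23}. One gives the basic properties of $\cM$ (Lemma \ref{lem:HLRV}). The other says that the homotopy type of the dual boundary complex is well defined.

\subsection*{Organization}

Section \ref{sec:setup} introduces character varieties, triangular cells and polygons of flags. Section \ref{sec:decomposition} proves Theorem \ref{thm:B} and gives an example. Section \ref{sec:dual} recalls Simpson's argument and deduces Theorem \ref{thm:A}.

\section{Setup}\label{sec:setup}

Varieties are complex, reduced and quasi-projective, and may be reducible. Principal bundles are locally trivial in the \'etale topology. Let $T$, $B$ and $U$ be the groups of diagonal, upper triangular and upper unitriangular matrices in $G=GL_n(\CC)$. Put
\[
N=\dim U,\qquad H=B/\Cx=(T/\Cx)\ltimes U,
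\]
so that $n^2=n+2N$ and $\dim H=N+n-1$. Let $\cB=G/B$ be the flag variety, with base point $o$.

\subsection{Very generic character varieties}

Fix $g\geq0$, $k\geq1$ and $C_1,\dots,C_k\in T$, with conjugacy classes $\cC_1,\dots,\cC_k$. We order the entries of each $C_i$ so that equal eigenvalues are adjacent.

\begin{definition}
The tuple $(C_i)$ is \emph{generic} if $\prod_i\det C_i=1$ and, for $0<m<n$, no choice of $m$ diagonal entries from each $C_i$ has total product $1$. It is \emph{very generic} if moreover $C_k$ has $n$ distinct eigenvalues.
\end{definition}

Let $G$ act by conjugation on $Q=G^{2g}\times\cC_1\times\dots\times\cC_{k-1}$. Put $e=\dim Q$, and define
\[
\Phi:Q\to G,\qquad \Phi\bigl((A_j,A_j')_j,(X_i)_i\bigr)=[A_1,A_1']\cdots[A_g,A_g']\,X_1\cdots X_{k-1},
\]
where $[A,A']=AA'A^{-1}A'^{-1}$. The monodromy at the last puncture is the inverse of this product. The character variety is therefore the affine quotient $\cM=\Phi^{-1}(\cC_k^{-1})/\!/G$.

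\begin{lemma}[{\cite[Thm.~2.1.5]{HLRV11}, \cite[Thm.~5.1.1]{HLRV13}}]\label{lem:HLRV}
Let $(C_i)$ be generic and $\cM$ nonempty. Then $\cM$ is smooth and connected, of dimension $d=(2g-2)n^2+2+\sum_{i=1}^k\dim\cC_i$, and $\Phi^{-1}(\cC_k^{-1})\to\cM$ is a principal $PGL_n$-bundle.
\end{lemma}

From now on, $(C_i)$ is very generic and $\cM\neq\varnothing$. Let $T_1=T\cap SL_n$, a torus of dimension $n-1$. Define
\[
R=\Phi^{-1}(B),\qquad \delta:R\to T_1,\quad \delta=\text{diagonal part of }\Phi\cdot C_k,\qquad R_1=\delta^{-1}(1).
\]
The group $B$ acts on $R$, and $\delta$ is invariant. The eigenlines of an element of $\cC_k^{-1}$, taken in the order given by $C_k^{-1}$, define a flag. This gives an equivariant map $\Phi^{-1}(\cC_k^{-1})\to\cB=PGL_n/H$, whose fiber over $o$ is $R_1$. Such a map is a reduction of the structure group to $H$. Hence
\[
\pi:R_1\to\cM\quad\text{is a principal $H$-bundle.}
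\]
Since $\dim\cC_k=2N$, we have
\begin{equation}\label{eq:dim}
d=e-2N-2(n-1),\qquad \dim R_1=e-N-(n-1).
\end{equation}

\subsection{Stratifications and triangular cells}

A \emph{stratification} of a variety is a finite partition whose parts can be numbered $X_1,\dots,X_r$ so that every $X_1\cup\dots\cup X_i$ is closed. No frontier condition is imposed. Preimages and common refinements of stratifications are stratifications, and so is the result of stratifying each stratum. An invariant stratification of a principal bundle descends to the base. A \emph{cylinder} is a variety isomorphic to $Z\times\CC$ for some variety $Z$.

\begin{definition}\label{def:cell}
A \emph{triangular cell} of type $(a,b)$ is a $B$-variety $Y$ with an isomorphism
\[
(z,x_1,\dots,x_b):Y\to(\Cx)^a\times\CC^b
\]
such that, for every $j$, the value $x_j(\gamma y)$ depends only on $\gamma\in B$ and on the truncation
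\[
y_{\leq j}=(z(y),x_1(y),\dots,x_j(y)).
\]
Its \emph{weight} is $a+2b$: a factor $\Cx$ counts $1$, and a factor $\CC$ counts $2$.
\end{definition}

The condition holds if all $a+b$ coordinates can be listed so that each coordinate of $\gamma y$ depends only on $\gamma$ and on the same and earlier coordinates of $y$.

Every unit on $(\Cx)^a\times\CC^b$ is a constant times a monomial in $z$. Therefore
\begin{equation}\label{eq:units}
\text{any morphism from $(\Cx)^a\times\CC^b$ to a torus has the form $(z,x)\mapsto c\,\psi(z)$,}
\end{equation}
with $c$ constant and $\psi$ a homomorphism. Apply this to the map $(\gamma,y)\mapsto z(\gamma y)$ on $B\times Y$, and evaluate at $\gamma=1$. We get
\begin{equation}\label{eq:chi}
z(\gamma y)=\chi(\gamma)z(y)
\end{equation}
for a homomorphism $\chi:B\to(\Cx)^a$ that is trivial on $U$. Thus $B$ acts on each truncation $Y_{\leq j}=(\Cx)^a\times\CC^j$, for $0\leq j\leq b$, compatibly with the projections.

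\subsection{Polygons of flags}

Identify $W=S_n$ with the group of permutation matrices. For $w\in W$, let $I(w)$ be the set of positions $(p,q)$ with $p<q$ and $w^{-1}(p)>w^{-1}(q)$. Its size is the length $\ell(w)$. Let $U_w\subset U$ consist of the matrices whose off-diagonal entries vanish outside $I(w)$. The stabilizer of $(o,wo)\in\cB^2$ is
\[
B_w=B\cap wBw^{-1}=\{h\in B: h_{pq}=0\text{ for }(p,q)\in I(w)\}.
\]
We use the Bruhat decomposition in the following form; see \cite[\S8.3]{Spr98} and \cite[\S1.2]{DL76}.
\begin{itemize}
\item The orbits $O_w=G\cdot(o,wo)$ stratify $\cB^2$, and the Schubert cells $\Omega_w=Bwo$ stratify $\cB$.
\item The map $U_w\to\Omega_w$, $u\mapsto uwo$, is an isomorphism.
\item If $\ell(ww')=\ell(w)+\ell(w')$, then forgetting the middle flag is an isomorphism $O_w\times_{\cB}O_{w'}\to O_{ww'}$.
\end{itemize}

A \emph{frame} of a morphism $(F,F'):Y\to O_w$ is a morphism $f:Y\to G$ with $(F,F')=f\cdot(o,wo)$. Then $fw$ is a frame of the reversed pair $(F',F):Y\to O_{w^{-1}}$. The $B$-variety of \emph{polygons} with sides of types $w_1,\dots,w_m$ is
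\[
\Pol(w_1,\dots,w_m)=\{(F_0,\dots,F_m)\in\cB^{m+1}: F_0=F_m=o,\ (F_{r-1},F_r)\in O_{w_r}\text{ for all }r\}.
\]

\begin{lemma}\label{lem:polygon}
$\Pol(w_1,\dots,w_m)$ is stratified by $B$-stable triangular cells of weight $\sum_r\ell(w_r)$. On each cell, every side has a frame.
\end{lemma}

\begin{proof}
For the first assertion, subdivide the sides along reduced words and delete the sides of type $1$. We may then assume that every $w_r$ is a simple transposition. Stratify by the Schubert cells $\Omega_{v_r}$ containing the vertices $F_r$. The condition $F_0=F_m=o$ says that $v_0=v_m=1$.

Fix $r$. Write $v=v_{r-1}$, $s=w_r=(i\ \,i{+}1)$, and $F_{r-1}=uvo$ with $u\in U_v$. With $E_{pq}$ denoting the matrix units, the flags $F$ with $(F_{r-1},F)\in O_s$ form the affine line
\[
F(t)=uv(1+tE_{i,i+1})s\,o,\qquad t\in\CC.
\]
If $v(i)<v(i+1)$, then $\ell(vs)=\ell(v)+1$ and $v(1+tE_{i,i+1})v^{-1}\in U$, so every $F(t)$ lies in $\Omega_{vs}$. If $v(i)>v(i+1)$, then $\ell(vs)=\ell(v)-1$ and $F(0)\in\Omega_{vs}$, while for $t\neq0$ we have $F(t)=uv(1+t^{-1}E_{i+1,i})\,o\in\Omega_v$.

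So on a nonempty stratum the parameter $t_r$ of $F_r$ ranges over $\CC$, $\Cx$ or $\{0\}$, according as $\ell(v_r)-\ell(v_{r-1})$ is $1$, $0$ or $-1$. The stratum is the product of these ranges, and its weight is
\[
\textstyle\sum_r\bigl(1+\ell(v_r)-\ell(v_{r-1})\bigr)=m.
\]
It is triangular, because $(t_1,\dots,t_r)$ and $(F_1,\dots,F_r)$ determine each other.

Now let $(F,F')$ be one of the original sides, of type $w$. On a cell we have $F=uvo$ with $v$ constant and $u\in U_v$, and then $(uv)^{-1}F'=u'wo$ with $u'\in U_w$. Both $u$ and $u'$ are morphisms, and $uvu'$ is a frame.
\end{proof}

\section{Decomposition of character varieties}\label{sec:decomposition}

For each factor $X_i$ or $[A_j,A_j']$ of $\Phi$, we join an arbitrary flag to its image by a short chain of flags, whose sides are paired by the matrices in that factor. Both constructions are $G$-equivariant.

\subsection{Chains for punctures}

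Fix $i<k$ and write $C=C_i$, $\cC=\cC_i$. Let $P\supset B$ be the block upper triangular group whose Levi factor is the centralizer of $C$, and let $V$ be its unipotent radical. Then $\dim\cC=2\dim V$. Consider
\[
\rho:\cC\to G/P,\qquad xCx^{-1}\mapsto xP.
\]
Its fiber over the base point is the $V$-conjugacy class of $C$. This orbit of a unipotent group is closed in $CV$ and has dimension $\dim V$, so it equals $CV=VC$. Hence, for $X,f\in G$,
\begin{equation}\label{eq:over}
X\in\cC\text{ and the flag $fo$ lies over }\rho(X)\iff f^{-1}Xf\in CV.
\end{equation}
Let $W^P$ be the set of $v\in W$ such that $v^{-1}$ is increasing on each block. For such $v$, comparing matrix positions gives
\begin{equation}\label{eq:short}
U_v\subset V,\qquad P\cap vBv^{-1}=B_v.
\end{equation}

\begin{lemma}\label{lem:puncture}
Given $(X,F_0)\in\cC\times\cB$, there are a unique $v\in W^P$ and unique flags $F_1,F_2$ such that the chain $F_0,F_1,F_2$ has sides of types $v^{-1},v$ and
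\begin{equation}\label{eq:puncture}
X\cdot(F_1,F_0)=(F_1,F_2),\qquad F_1\text{ lies over }\rho(X).
\end{equation}
It ends at $F_2=XF_0$. The label $v$ stratifies $\cC\times\cB$, and on each stratum the flags are given by morphisms.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, the points $(P,vo)$ with $v\in W^P$ represent the distinct $G$-orbits in $G/P\times\cB$. By \eqref{eq:short}, $O_v$ projects isomorphically onto the orbit of $(P,vo)$. So the pair $(\rho(X),F_0)$ determines $v$ and $F_1$, and $F_1$ is a morphism where $v$ is constant. Since $CV\subset B$, \eqref{eq:over} shows that $X$ fixes $F_1$. It remains to put $F_2=XF_0$.
\end{proof}

\subsection{Chains for handles}

\begin{lemma}\label{lem:handle}
Given $(A,A',F_0)\in G^2\times\cB$, there are unique flags $F_1,\dots,F_4$ such that
\begin{equation}\label{eq:handle}
A\cdot(F_2,F_1)=(F_3,F_4),\qquad A'\cdot(F_2,F_3)=(F_1,F_0).
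\end{equation}
They are given by morphisms, and $F_4=[A,A']F_0$. The sides of the chain $F_0,\dots,F_4$ have types $v'^{-1},v^{-1},v',v$ for some $v,v'\in W$, and the labels $v,v'$ stratify $G^2\times\cB$.
\end{lemma}

\begin{proof}
The equations say that $(F_0,\dots,F_4)=(A'AF,\,A'F,\,F,\,AF,\,AA'F)$ for a flag $F$, which must be $(A'A)^{-1}F_0$. Define the labels by $(F_2,F_1)\in O_v$ and $(F_2,F_3)\in O_{v'}$.
\end{proof}

\subsection{Cells before the quotient}

\begin{proposition}\label{prop:cells}
The variety $R$ is stratified by $B$-stable triangular cells of weight $e$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The polygon.}
Take a point of $Q$. Starting at $o$, apply the factors of $\Phi$ from right to left, and join the chains of Lemmas \ref{lem:puncture} and \ref{lem:handle}. The resulting chain ends at $\Phi\cdot o$, so it closes up exactly when the point lies in $R$. Each of the $2g+k-1$ matrices has a label $v$ and pairs two sides, of types $v$ and $v^{-1}$. Every side belongs to exactly one such pair.

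Stratify $R$ by the labels, and fix a stratum. By the uniqueness in the two lemmas, it is $B$-equivariantly isomorphic to the variety of pairs
\[
(\text{a polygon with sides of the given types},\ \text{a point of }Q)
\]
that satisfy \eqref{eq:puncture} at each of the first $k-1$ punctures and \eqref{eq:handle} at each handle. Stratify further by the cell $Y$ of Lemma \ref{lem:polygon} that contains the polygon. The weight of $Y$ is $\sum2\ell(v)$, summed over the matrices.

\smallskip\noindent\textbf{Step 2. The matrices.}
Over $Y$, each condition involves only one matrix. Let $A$ be a handle matrix with label $v$, and let $f,f'$ be frames of $(F_2,F_1)$ and $(F_3,F_4)$. The condition on $A$ is
\[
A=f'hf^{-1},\qquad h\in B_v.
\]
The entries of $h$ identify $B_v$ with $(\Cx)^n\times\CC^{N-\ell(v)}$, which has weight $\dim G-2\ell(v)$. The matrix $A'$ is treated in the same way.

Let $X$ be a puncture matrix with label $v$, and let $f$ be a frame of $(F_1,F_0)$. Write $f^{-1}F_2=uvo$ with $u\in U_v\subset V$. Then $f'=fu$ is a frame of $(F_1,F_2)$. The first condition in \eqref{eq:puncture} says that $X=f'hf^{-1}$ with $h\in B_v$. As $f^{-1}Xf=uh$ and $u\in V$, \eqref{eq:over} shows that the conditions on $X$, including $X\in\cC$, amount to
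\[
X=f'hf^{-1},\qquad h\in B_v\cap CV.
\]
The nonconstant entries of $h$ identify $B_v\cap CV$ with $\CC^{\dim V-\ell(v)}$, which has weight $\dim\cC-2\ell(v)$.

The part of $R$ over $Y$ is therefore the product of $Y$ with these spaces of matrices $h$. In its weight the terms $2\ell(v)$ cancel, leaving $2g\dim G+\sum_{i<k}\dim\cC_i=e$.

\smallskip\noindent\textbf{Step 3. The action.}
An element $\gamma\in B$ sends $y\in Y$ to $\gamma y$, and sends each $h$ to $c'hc^{-1}$, where
\[
c=f(\gamma y)^{-1}\gamma f(y),\qquad c'=f'(\gamma y)^{-1}\gamma f'(y).
\]
Both $c$ and $c'$ fix $o$, so they are upper triangular. Hence the $(p,q)$ entry of $c'hc^{-1}$ depends only on $\gamma$, $y$ and the entries $h_{p'q'}$ with $p\leq p'\leq q'\leq q$. List the coordinates of $Y$ first, and then the nonconstant entries of each $h$ by increasing $q-p$. In this order the action is triangular.
\end{proof}

\subsection{Quotients of triangular cells}

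\begin{proposition}\label{prop:quotient}
Let $Y$ be a triangular cell of type $(a,b)$ on which $B$ acts through $H$, and let $\pi:Y\to S$ be a principal $H$-bundle. Then $a\geq n-1$ and $b\geq N$. Moreover:
\begin{enumerate}
\item if $b=N$, then $S\cong(\Cx)^{a-n+1}$;
\item if $b>N$, then $S$ is stratified by cylinders.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard the homomorphism $\chi$ of \eqref{eq:chi} as defined on $H$. For $y\in Y$, let $H_j(y)\subset H$ be the stabilizer of $y_{\leq j}$. Then
\[
\ker\chi=H_0(y)\supset H_1(y)\supset\dots\supset H_b(y)=1.
\]
The group $H_{j-1}(y)$ acts by affine transformations on the line $\{y_{\leq j-1}\}\times\CC\subset Y_{\leq j}$, and $H_j(y)$ is the stabilizer of a point of this line.

\smallskip\noindent\textbf{Step 1. The torus coordinates.}
We claim that $\ker\chi=U$. If not, $\ker\chi$ meets $T/\Cx$ nontrivially, so it contains an element $\gamma\neq1$ of finite order. This element fixes $Y_{\leq0}$ pointwise. An affine transformation of finite order has a fixed point, so every fixed point of $\gamma$ in $Y_{\leq j-1}$ lifts to one in $Y_{\leq j}$. Thus $\gamma$ fixes a point of $Y$, contradicting freeness.

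It follows that $\chi(H)$ is a subtorus of dimension $n-1$. Choose a subtorus $K\cong(\Cx)^{a-n+1}$ with $(\Cx)^a=\chi(H)\times K$.

\smallskip\noindent\textbf{Step 2. Jumps.}
Since $H_{j-1}(y)\subset U$ is unipotent, it acts on its line by translations, hence transitively or trivially. Call $j$ a \emph{jump} of $y$ in the first case. At a jump $\dim H_j(y)=\dim H_{j-1}(y)-1$, and otherwise $H_j(y)=H_{j-1}(y)$. Consequently:
\begin{enumerate}
\item[(a)] every point has exactly $N$ jumps, and in particular $b\geq N$;
\item[(b)] whether $j$ is a jump of $y$ depends only on $y_{\leq j-1}$.
\end{enumerate}
For an $N$-element set $J\subset\{1,\dots,b\}$, let $Y_J$ be the set of points whose set of jumps is $J$. These are the common level sets of the functions $y\mapsto\dim H_j(y)$, which are $H$-invariant and upper semicontinuous. So the $Y_J$ stratify $Y$, and the $\pi(Y_J)$ stratify $S$.

\smallskip\noindent\textbf{Step 3. Cross-sections.}
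Put
\[
L_J=\{y\in Y: z(y)\in K,\ x_j(y)=0\text{ for all }j\in J\},\qquad \Gamma_J=L_J\cap Y_J.
\]
We show that $\pi:\Gamma_J\to\pi(Y_J)$ is an isomorphism.

Any point of $Y_J$ can be moved into $\Gamma_J$. First arrange that $z\in K$. Then, for each $j\in J$ in increasing order, use the stabilizer of the earlier coordinates to make $x_j=0$. So the map is surjective.

Suppose that $y$ and $\gamma y$ both lie in $\Gamma_J$. Then $\chi(\gamma)\in\chi(H)\cap K=1$, so $\gamma\in H_0(y)$. If $\gamma\in H_{j-1}(y)$, then $\gamma\in H_j(y)$: for $j\in J$ both points have $x_j=0$, and for $j\notin J$ the two groups coincide. So $\gamma=1$, and the map is injective.

The same induction applies to a vector $\xi\in\operatorname{Lie}H$ for which $\xi\cdot y$ is tangent to $L_J$, because in characteristic zero $\operatorname{Lie}H_j(y)=\{\xi:\xi\cdot y_{\leq j}=0\}$. It gives $\xi=0$. Thus the differential of $\pi|_{L_J}$ is injective at the points of $\Gamma_J$. Now $S$ is smooth because $Y$ is, and $L_J$ is smooth of the same dimension $a+b-\dim H$. So $\pi|_{L_J}$ is \'etale at these points. As $\Gamma_J$ is the full preimage of $\pi(Y_J)$ in $L_J$, the map $\Gamma_J\to\pi(Y_J)$ is \'etale by base change. Being bijective, it is an isomorphism.

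\smallskip\noindent\textbf{Step 4. The last coordinate that is not a jump.}
If $b=N$, then $J=\{1,\dots,b\}$ and $S\cong\Gamma_J\cong K$.

If $b>N$, let $m$ be the largest index not in $J$. Take $y\in\Gamma_J$, and let $y'$ be obtained from $y$ by changing $x_m$ arbitrarily. Clearly $y'\in L_J$. By (b), the two points have the same jumps among $1,\dots,m$. By (a), they then have equally many jumps among $m+1,\dots,b$. All of these indices are jumps of $y$, so all are jumps of $y'$. Hence $y'\in\Gamma_J$, and
\[
\Gamma_J\cong(\Gamma_J\cap\{x_m=0\})\times\CC.\qedhere
\]
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{thm:decomposition}
Let $\cM$ be a nonempty very generic character variety of dimension $d$. Then $\cM$ has an open subvariety isomorphic to $(\Cx)^d$ whose complement is stratified by cylinders.
\end{theorem}

\begin{proof}
Let $Y\subset R$ be a cell of Proposition \ref{prop:cells}, of type $(a,b)$ with $a+2b=e$. By \eqref{eq:units}, $\delta|_Y=c\,\psi(z)$ for a homomorphism $\psi:(\Cx)^a\to T_1$. So $Y\cap R_1$ is either empty or the product of $\CC^b$ with a coset of $\ker\psi$. Its connected components are $B$-stable, since $B$ is connected. They are triangular cells of type $(a',b)$ with $a'\geq a-(n-1)$.

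As $Y$ varies, these components stratify $R_1$, and their images stratify $\cM$. Apply Proposition \ref{prop:quotient} to each. An image with $b>N$ is stratified by cylinders. An image with $b=N$ is a torus, and by \eqref{eq:dim} its dimension is
\[
a'-(n-1)\geq e-2N-2(n-1)=d.
\]
Since $\cM$ is irreducible of dimension $d$, such a torus has dimension $d$ and is open and dense. So there is at most one. It remains to find a cell with $b=N$ that meets $R_1$.

Let $R'$ be an irreducible component of $R$ that meets $R_1$. Since $R$ is cut out in $Q$ by $N$ equations, $\dim R'\geq e-N$. The fiber of $\delta|_{R'}$ over $1$ is nonempty and lies in $R_1$. The fiber dimension theorem and \eqref{eq:dim} give
\[
e-N\leq\dim R'\leq\dim R_1+\dim\overline{\delta(R')}\leq\dim R_1+(n-1)=e-N.
\]
So $\dim R'=e-N$, and $\delta(R')$ is dense in $T_1$. Let $Y$ be the cell containing the generic point of $R'$. It is irreducible, so its closure is $R'$. Thus $a+b=e-N$, and $a+2b=e$ gives $b=N$. Finally, $\delta(Y)$ is dense in $T_1$ and is a coset of the closed subgroup $\operatorname{Im}\psi$. It is therefore all of $T_1$, and $Y$ meets $R_1$.
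\end{proof}

\begin{remark}
Although we do not need it, the images $S\subset\cM$ above also have the stable form found in \cite[Thm.~0.5]{Su23}. The group $U$ acts simply transitively on $UC_k^{-1}$ by conjugation, so $\Phi$ gives a $U$-equivariant map $R_1\to U$. This trivializes the principal $U$-bundle $K\times\CC^b\to S$. Hence $S\times\CC^N\cong(\Cx)^\alpha\times\CC^{\beta+N}$, where $\alpha=a'-n+1$ and $\beta=b-N$ satisfy $\alpha+2\beta\geq d$. The $E$-polynomial of $\cM$ is then $E(q)=\sum_S(q-1)^\alpha q^\beta$, and it satisfies $E(q)=q^dE(1/q)$ by \cite[\S1.2]{HLRV11}. At $q=2$ this reads $\sum_S2^\beta=\sum_S(-1)^\alpha2^{d-\alpha-\beta}$, which forces $\alpha+2\beta=d$ for every $S$.
\end{remark}

\subsection{Example}

\begin{example}[The Fricke--Klein cubic]
Take $(g,k,n)=(0,4,2)$, with no $C_i$ scalar. Then $e=6$, $N=1$ and $d=2$. If $j$ of the three labels are nontrivial, the polygon is a closed chain of $2j$ steps in $\mathbb{P}^1$ with consecutive vertices distinct. The number $a$ counts the steps with neither end at $o$. There is one cell of type $(4,1)$, which gives the torus. There are six cells of type $(2,2)$, three with $j=3$ and three with $j=2$. All other cells have type $(0,3)$, and they miss $R_1$ because Proposition \ref{prop:quotient} requires $a\geq1$. This matches the decomposition of the cubic into $(\Cx)^2$ and six affine lines in \cite[\S1.4]{Mel25}.
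\end{example}

\section{Dual boundary complexes}\label{sec:dual}

\subsection{Preliminaries}

Let $X$ be a smooth connected variety. Choose a smooth projective compactification $\overline X$ whose boundary $D=\bigcup D_i$ is a simple normal crossing divisor. The \emph{dual boundary complex} $\DB X$ has one $(|I|-1)$-simplex for each connected component of each intersection $D_I=\bigcap_{i\in I}D_i$, $I\neq\varnothing$, with faces given by inclusion. Its homotopy type does not depend on $\overline X$ \cite{Dan75,Pay13}. We write $\sim$ for homotopy equivalence, and put $S^{-1}=\varnothing$.

\begin{example}\label{ex:basic}
For $(\Cx)^d\subset(\mathbb{P}^1)^d$, the complex is the join of $d$ copies of $S^0$, that is, $S^{d-1}$. For $Z\times\CC\subset\overline Z\times\mathbb{P}^1$, with $Z$ smooth and connected, it is a cone whose apex is the divisor $\overline Z\times\{\infty\}$. So it is contractible.
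\end{example}

We include the proof of Simpson's lemma for completeness.

\begin{lemma}[{\cite[Lem.~2.3]{Sim16}}]\label{lem:remove}
Let $Z\subsetneq X$ be a smooth connected closed subvariety with $\DB Z$ contractible. Then $\DB(X\setminus Z)\sim\DB X$.
\end{lemma}

\begin{proof}
By embedded resolution, choose $\overline X$ so that the closure $\overline Z$ is smooth and has normal crossings with $D$. Since $\overline Z\not\subset D$, it is transverse to every $D_I$. The blowup of $\overline X$ along $\overline Z$ is a simple normal crossing compactification of $X\setminus Z$. Its boundary strata are the blowups of the components of the $D_I$, the exceptional divisor, and the projective bundles over the components of the $\overline Z\cap D_I$. So $\DB(X\setminus Z)$ is the mapping cone of the natural map $\DB Z\to\DB X$. As $\DB Z$ is contractible, this cone is homotopy equivalent to $\DB X$.
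\end{proof}

\subsection{The very generic case}

\begin{theorem}\label{thm:sphere}
Let $(C_1,\dots,C_k)$ be very generic, and suppose that $\cM$ is nonempty, of dimension $d$. Then $\DB\cM\sim S^{d-1}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:decomposition}, the complement of an open torus $(\Cx)^d\subset\cM$ is stratified by cylinders $Z_1\times\CC,\dots,Z_r\times\CC$. After stratifying the $Z_i$, we may assume that they are smooth and connected. Number the cylinders so that the union of the first $i$ is closed for every $i$. Then each is a proper closed subvariety of the smooth connected variety that remains when its predecessors are deleted from $\cM$. Delete them one at a time. Lemma \ref{lem:remove} and Example \ref{ex:basic} give
\[
\DB\cM\sim\DB(\Cx)^d\sim S^{d-1}.\qedhere
\]
\end{proof}

\subsection{Further directions}

The hypothesis that $C_k$ has distinct eigenvalues was used only to obtain the bundle $R_1\to\cM$ and the count \eqref{eq:dim}. Our proof does not cover generic tuples without such a class, for which we refer to \cite{HS26}. It would be interesting to know whether Theorem \ref{thm:decomposition} holds for them too.

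\end{document}
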